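\documentclass[leqno,a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{pr}{\begin{proof}[\textbf{Proof:}]}{\end{proof}}

\title{A causal proof of timelike non-branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that maximal timelike curves do not branch in a strongly causal Lorentzian pre-length space with timelike curvature bounded below. This is the non-branching theorem of Kunzinger and S\"amann, in the stronger form due to Beran and S\"amann. The proof applies one elementary consequence of strong causality twice, first in the model space and then in the given space. From the comparison inequality it needs only that timelike related points have timelike related comparison points.
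\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

One of the first consequences of a lower curvature bound in metric geometry is that shortest paths do not branch (cf., e.g., \cite{BBI:01}). Building on the smooth comparison theorems of Harris \cite{Har:82} and of Alexander and Bishop \cite{AB:08}, Kunzinger and S\"amann introduced synthetic curvature bounds for Lorentzian pre-length spaces and proved a Lorentzian counterpart \cite[Thm.\ 4.12]{KS:18}: under strong causality, a lower bound on timelike curvature excludes timelike branching. Their theorem assumes in addition either local uniqueness of maximal curves, or a combination of local compactness, causal closedness and regularity conditions.

The aim of this note is to give a simpler proof, which needs neither of the additional assumptions (Theorem \ref{thm-main} and Corollary \ref{cor-main}). Call two curves \emph{interlaced} if each point of either curve lies in the chronological past of all later points of the other. A timelike curve is interlaced with itself, and in a strongly causal space interlaced curves coincide. Moreover, a lower curvature bound passes interlacing from the sides of a triangle to the sides of its comparison triangle. So if two sides overlap near a vertex, then so do the comparison sides, and the comparison triangle lies on one geodesic. By continuity of the time separation, two maximal timelike curves with a common initial arc therefore remain interlaced, and hence remain equal.

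The proof in \cite{KS:18} is indirect and has two parts. The first constructs a non-degenerate timelike triangle on the two branches, by a case distinction and, in one case, a limit curve theorem. The second derives a contradiction from the fact that a broken geodesic in the model space is strictly shorter than the unbroken one. Beran and S\"amann \cite[Thm.\ 4.8]{BS:23} removed the additional assumptions, so the statement proved here is theirs. Their proof concludes with the argument of \cite{KS:18}. Minguzzi and Suhr \cite[Sec.\ 6]{MS:24} proved a version for Lorentzian metric spaces, again by means of a non-degenerate triangle and a broken geodesic. In the present proof no non-degenerate triangle is constructed and no two curves in the model space are compared in length.

Several of the ingredients are known. Triangles with two overlapping sides are taken from \cite{KS:18} and go back to the metric case. Lemma \ref{lem-interlaced} is a form of the fact that diamonds with tips on a timelike curve give neighborhood bases, see Beran, Ohanyan, Rott and Solis \cite[Sec.\ 2.1]{BORS:23}. The last paragraph of the proof of Theorem \ref{thm-main} amounts to their lemma that timelike maximizers with vanishing comparison angles coincide. A similar use of continuity occurs in the recent proof by Beran, Harvey and S\"amann \cite[Sec.\ 3]{BHS:26} that lower curvature bounds force maximizers to have a causal character. What is new here, to our knowledge, is that the causal lemma needed in the given space also does the work in the model space, so that the separate geometric argument can be dropped.

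Section \ref{sec-bas} recalls the definitions and the parametrization by proper time. Section \ref{sec-branch} contains the proof, followed by two examples concerning its hypotheses. We use the definitions of \cite{KS:18}, but none of its results. Causal curves are taken to be future-directed. The past-directed statements follow by reversing the time orientation of both the space and the model space.

\section{Basics}\label{sec-bas}

\subsection{Lorentzian pre-length spaces}

A \emph{Lorentzian pre-length space} $(X,d,\ll,\leq,\tau)$ consists of a metric space $(X,d)$, a preorder $\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower semicontinuous map $\tau\colon X\times X\to[0,\infty]$ such that $\tau(x,y)>0\Leftrightarrow x\ll y$ and
\[
\tau(x,z)\geq\tau(x,y)+\tau(y,z)\qquad(x\leq y\leq z).
\]
It is \emph{strongly causal} if the diamonds $I(x,y)=\{z: x\ll z\ll y\}$ form a subbase of the metric topology.

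A non-constant Lipschitz curve $\gamma\colon[a,b]\to X$ is \emph{causal} if $\gamma(s)\leq\gamma(t)$ for all $s<t$, and \emph{timelike} if $\gamma(s)\ll\gamma(t)$ for all $s<t$. Its length $L_\tau(\gamma)$ is the infimum of the sums $\sum_i\tau(\gamma(t_i),\gamma(t_{i+1}))$ over all partitions of $[a,b]$. It is \emph{maximal} if $L_\tau(\gamma)=\tau(\gamma(a),\gamma(b))$.

\subsection{Timelike curvature bounds}

Let $M_K$ be the simply connected two-dimensional Lorentzian space form of curvature $K\in\R$, and let $\bar\tau$ be its time separation. Thus $M_0$ is the Minkowski plane, and otherwise $M_K$ is a strip in the $(T,\theta)$-plane with metric
\[
\frac{-dT^2+d\theta^2}{K\cos^2T}\quad\Big(K>0,\ |T|<\frac\pi2\Big),\qquad
\frac{-dT^2+d\theta^2}{|K|\cos^2\theta}\quad\Big(K<0,\ |\theta|<\frac\pi2\Big).
\]
In each case $\ll$ is the restriction of the Minkowski relation, so $M_K$ is strongly causal.

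A \emph{timelike triangle} consists of points $x\ll y\ll z$ with $\tau(x,z)<\infty$ and three maximal causal curves joining them. A \emph{comparison triangle} is a triangle of maximal timelike geodesics in $M_K$ with the same side lengths. It exists under the \emph{timelike size bounds} of \cite[Lemma 2.1]{AB:08}. We only need that these bounds hold if $\tau(x,z)<\pi/\sqrt{|K|}$, where $\pi/0:=\infty$. A point on a side \emph{corresponds} to the point of the comparison side that has the same time separation from the initial vertex of that side. A point lying on two sides thus has a corresponding point on each of the two comparison sides.

\begin{defi}[{\cite[Def.\ 4.7]{KS:18}}]\label{def-cbb}
The space $X$ has \emph{timelike curvature bounded below by $K$} if each point has a neighborhood $U$, called a \emph{comparison neighborhood}, with the following properties.
\begin{enumerate}[label=(\roman*)]
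\item\label{cbb-1} On $U\times U$, the function $\tau$ is finite and continuous.
\item\label{cbb-2} Any two points $x\ll y$ of $U$ are joined by a maximal causal curve in $U$.
\item\label{cbb-3} If $p,q$ lie on the sides of a timelike triangle in $U$ that satisfies the size bounds, and $\bar p,\bar q$ are corresponding points on a comparison triangle, then $\tau(p,q)\leq\bar\tau(\bar p,\bar q)$.
\end{enumerate}
\end{defi}

We will use \ref{cbb-3} only through its consequence
\begin{equation}\label{eq-chron}
p\ll q\quad\Longrightarrow\quad\bar p\ll\bar q.
\end{equation}

\subsection{Parametrization by proper time}

The next lemma is standard (cf.\ \cite[Sec.\ 3.7]{KS:18}). We prove it to keep the note self-contained.

\begin{lem}\label{lem-time}
Suppose that each point of $X$ has a neighborhood satisfying \ref{cbb-1}, and let $\gamma\colon[a,b]\to X$ be maximal and timelike. Then $L:=L_\tau(\gamma)$ is finite, $\phi(t):=\tau(\gamma(a),\gamma(t))$ is an increasing homeomorphism onto $[0,L]$, and
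\begin{equation}\label{eq-add}
\tau(\gamma(s),\gamma(t))=\phi(t)-\phi(s)\qquad(s\leq t).
\end{equation}
Moreover, every subarc of $\gamma$ is maximal.
\end{lem}
\begin{pr}
By \ref{cbb-1} and compactness, a sufficiently fine partition has a finite sum, so $L<\infty$. For $s\leq t$, the definition of length, the reverse triangle inequality and maximality give
\[
L\leq\phi(s)+\tau(\gamma(s),\gamma(t))+\tau(\gamma(t),\gamma(b))\leq\phi(t)+\tau(\gamma(t),\gamma(b))\leq L.
\]
This proves \eqref{eq-add}, and in particular $\tau(\gamma(t),\gamma(t))=0$. Hence $\phi$ is continuous by \ref{cbb-1}, and strictly increasing because $\gamma$ is timelike. By \eqref{eq-add} all partition sums telescope, so subarcs are maximal.
\end{pr}

We call $\alpha:=\gamma\circ\phi^{-1}$ a \emph{segment}. It is continuous and satisfies $\tau(\alpha(s),\alpha(t))=t-s$ for $s\leq t$. It need not be Lipschitz, so when a piece of $\alpha$ serves as a side of a triangle we mean the underlying subarc of $\gamma$.

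\section{Non-branching of maximal curves}\label{sec-branch}

\subsection{Interlaced curves}

\begin{defi}
Two continuous curves $\alpha,\beta$ are \emph{interlaced} on an open interval $J$ if $\alpha(s)\ll\beta(t)$ and $\beta(s)\ll\alpha(t)$ for all $s<t$ in $J$.
\end{defi}

\begin{lem}\label{lem-interlaced}
In a strongly causal space, curves that are interlaced on $J$ coincide on $J$.
\end{lem}
\begin{pr}
Let $t\in J$ and $\alpha(t)\in I(x,y)$. Since the diamond is open, for small $\eps>0$ we have
\[
x\ll\alpha(t-\eps)\ll\beta(t)\ll\alpha(t+\eps)\ll y.
\]
So $\beta(t)$ lies in every diamond containing $\alpha(t)$, and hence in every neighborhood of $\alpha(t)$. Thus $\beta(t)=\alpha(t)$.
\end{pr}

\subsection{The non-branching theorem}

\begin{thm}\label{thm-main}
Let $X$ be a strongly causal Lorentzian pre-length space with timelike curvature bounded below by $K\in\R$. If two segments $\alpha,\beta\colon[0,\ell]\to X$ agree on $[0,\delta]$ for some $\delta\in(0,\ell]$, then $\alpha=\beta$.
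\end{thm}
\begin{pr}
The largest initial interval on which the segments agree is closed, so it is enough to show that they agree slightly beyond $\delta$ whenever $\delta<\ell$. After restricting to a small interval around $\delta$ and shifting the parameter, we may thus assume that both lie in one comparison neighborhood and that $\ell<\pi/\sqrt{|K|}$.

Suppose that $0<s<t<\ell$ and $\alpha(s)\ll\beta(t)$. By \ref{cbb-2}, the arcs $\alpha|_{[0,s]}$ and $\beta|_{[0,t]}$ are two sides of a timelike triangle in this neighborhood. Let $\bar\alpha,\bar\beta$ be the comparison sides, parametrized with unit speed, so that corresponding points have equal parameters. On $J=(0,\min(s,\delta))$ the segments $\alpha$ and $\beta$ are equal, hence interlaced. By \eqref{eq-chron}, $\bar\alpha$ and $\bar\beta$ are interlaced on $J$ as well. They coincide on $J$ by Lemma \ref{lem-interlaced} in $M_K$, and therefore on $[0,s]$, since they are geodesics of a smooth metric. Consequently,
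\[
\tau(\alpha(s),\beta(t))=\bar\tau(\bar\alpha(s),\bar\beta(t))=\bar\tau(\bar\beta(s),\bar\beta(t))=t-s,
\]
where the first equality says that the third sides have the same length.

Thus the continuous function $\tau(\alpha(s),\beta(t))/(t-s)$ takes only the values $0$ and $1$ on the connected set $\{(s,t):0<s<t<\ell\}$. It equals $1$ for $t\leq\delta$, hence everywhere. The same holds with $\alpha$ and $\beta$ exchanged, so they are interlaced on $(0,\ell)$. Lemma \ref{lem-interlaced} in $X$, with continuity at the endpoints, gives $\alpha=\beta$.
\end{pr}

It remains to express this in the terms of \cite[Def.\ 4.10]{KS:18}. Let $\gamma\colon[a,b]\to X$ be maximal and timelike, and let $a<t_0<b$. The point $x=\gamma(t_0)$ is a \emph{timelike branching point} if there are maximal timelike curves $\gamma_1,\gamma_2\colon[a,c]\to X$, $c\geq b$, that agree with $\gamma$ on $[a,t_0]$ and satisfy $\gamma_1([t_0,c])\cap\gamma_2([t_0,c])=\{x\}$.

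\begin{cor}\label{cor-main}
In a strongly causal Lorentzian pre-length space with timelike curvature bounded below by some $K\in\R$, no maximal timelike curve has a timelike branching point.
\end{cor}
\begin{pr}
Let $\gamma_1,\gamma_2\colon[a,c]\to X$ be maximal timelike curves that agree with $\gamma$ on $[a,t_0]$. By Lemma \ref{lem-time}, their segments agree on $[0,\delta]$, where $\delta=\tau(\gamma(a),x)>0$, and both are longer than $\delta$. By Theorem \ref{thm-main} they agree for as long as both are defined. So $\gamma_1([t_0,c])\cap\gamma_2([t_0,c])$ contains a non-trivial arc.
\end{pr}

\begin{rem}
Corollary \ref{cor-main} contains both cases of \cite[Thm.\ 4.12]{KS:18}, as well as \cite[Cor.\ 4.13]{KS:18}. The third side of the triangle enters the proof only through its length. It may therefore be non-unique or contain null pieces, which is why no uniqueness or regularity assumption is needed.
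\end{rem}

\subsection{Necessity of the hypotheses}

The last paragraph of the proof of Theorem \ref{thm-main} uses the continuity of $\tau$ and the strong causality of $X$. Neither can be omitted.

\begin{ex}
Let $X=\R^2$, with the Euclidean metric and coordinates $(T,\theta)$, and let $C$ be one of the open convex cones $\{T>0\}$ and $\{T>|\theta|\}$. Write $p\ll q$ if $q-p\in C$, and $p\leq q$ if $p\ll q$ or $p=q$. Set $\tau(p,q):=T(q)-T(p)$ if $p\ll q$, and $\tau(p,q):=0$ otherwise. This is a Lorentzian pre-length space in which every causal curve is maximal. In particular, the maximal timelike curves $s\mapsto(s,0)$ and $s\mapsto(s,\frac12\max(s,0))$, $s\in[-1,1]$, branch at the origin.

Every comparison triangle in $M_0$ lies on a line, and corresponding points satisfy $\bar\tau(\bar p,\bar q)=\max(T(q)-T(p),0)\geq\tau(p,q)$. So \ref{cbb-2} and \ref{cbb-3} of Definition \ref{def-cbb} hold with $U=X$ and $K=0$. For the first cone, $\tau$ is finite and continuous, but $X$ is not strongly causal. For the second, $X$ is strongly causal and $\tau$ is finite, but $\tau$ is not continuous.
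\end{ex}

\end{document}
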